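\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,hyperref}
\usepackage[parfill]{parskip}

\title{Pivotal fusion categories, cyclic extensions and spherical structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}

\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\I}{\mathscr{I}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\R}{\mathscr{R}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\Pp}{\mathscr{P}}
\newcommand{\Ss}{\mathscr{S}}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\un}{\mathbf{1}}
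\newcommand{\id}{\operatorname{id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Vect}{\operatorname{Vec}}
\newcommand{\rev}{\mathrm{rev}}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $\C$ be a pivotal fusion category over $\CC$. Its pivotal structure can be rescaled by any tensor automorphism of the identity functor, and it has been an open question whether one of these rescalings is always spherical. In this paper we will show that the answer is negative. For each even integer $N>0$ we will construct a $\Z/N\Z$-extension of a spherical fusion category which has exactly $N$ pivotal structures, none of them spherical. We will prove that this extension is not even Morita equivalent to a spherical fusion category. We will also see that every conceivable value of the obstruction to sphericity occurs, and that the existence of a spherical structure is not a Morita invariant of pivotal fusion categories. The construction is motivated by a sign which appears in Deshpande's theory of crossed S-matrices, where a trace on an invertible module category is compared with the trace induced on its $N$-th power.
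\end{abstract}

\section{Introduction}

Let $\C$ be a fusion category over $\CC$. A pivotal structure on $\C$ assigns a dimension $d(X)\in\CC$ to each object $X$, and it is spherical if $d(X)=d(X^*)$ for all $X$. Non-spherical pivotal structures are easy to produce, since a spherical structure on a graded category can be multiplied by a character of the grading group. It is a long-standing question whether all of them arise in this way, that is, \emph{whether every pivotal fusion category admits a spherical structure} (cf.\ \cite[\S2]{ENO1}, \cite[\S4.8]{EGNO}).

We will prove that this is not the case. For each positive integer $N$ we will construct a pivotal fusion category $\C_N$ with an invertible object $u$ such that
\begin{equation}\label{e:intro}
d(u)^N=-1\quad\text{for every pivotal structure on }\C_N.
\end{equation}
If $N$ is even, then $d(u)\neq\pm1$, and hence $d(u)\neq d(u)^{-1}=d(u^*)$. Thus $\C_N$ has no spherical structure. Using these categories we will show that the natural obstruction to sphericity can take any value (Theorem \ref{t:realize}).

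One may hope to repair this by passing to a Morita equivalent category. We will prove that this is also impossible (Theorem \ref{t:morita}). For even $N$, the center of $\C_N$ does have spherical structures, but none of them has the Gauss sum of the center of a spherical category.

We now describe the organization of the paper. In \S\ref{s:mot} we explain where the idea comes from and discuss earlier work. In \S\ref{s:prelim} and \S\ref{s:etale} we state the known results that we will use. In \S\ref{s:main} we define the obstruction and the categories $\C_N$, and state the main results. These are proved in \S\ref{s:proofs}. In \S\ref{s:morita} we compute the center of $\C_N$ and study its Morita class.

\subsection{Motivation from crossed S-matrices}\label{s:mot}

To study an autoequivalence of a modular category, Deshpande \cite{De} places the associated invertible module category $\M$ inside a $\Z/N\Z$-graded extension, and then passes to a bigger modular category by equivariantization. He observes in \cite[\S2.4]{De} that a normalized trace on $\M$ (in the sense of \cite{Sc}) induces a trace on $\M^{\boxtimes N}$ which may be the \emph{negative} of the spherical trace on the trivial component. He gets around this by working with a $\Z/2N\Z$-graded extension.

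We will use this sign as an obstruction. The category $\C_N$ is a $\Z/N\Z$-extension for which the sign is $-1$, and it is a quotient of a spherical $\Z/2N\Z$-extension. To study its Morita class we will, as in \cite[\S4]{De}, compare the Gauss sum of the bigger modular category with that of the one we started from.

The difficulty is that the sign depends on the spherical structure of the trivial component, and in familiar examples it disappears when that structure is changed. For instance, a pseudo-unitary fusion category always has a spherical structure with positive dimensions \cite[Prop.\ 8.23]{ENO1}, so neither it nor any of its Galois conjugates can serve as a counterexample. Our main step is to construct a trivial component with only one pivotal structure and with a central invertible object of dimension $-1$.

The closest earlier work is the obstruction theory of Czenky, Jaklitsch, Nikshych, Plavnik, Reutter, Sanford and Yadav \cite{CJ}, which decides when a given pivotal or spherical structure extends to a graded extension. We know of no earlier example of a pivotal fusion category in which the spherical obstruction survives for all choices of structure.

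Several ingredients of our construction are not new. Twisting an extension by a central invertible object goes back to \cite{ENO2} and is also called zesting \cite{DGPRZ}. Conformal embeddings were used to find Witt equivalences with Ising categories in \cite[\S6]{DMNO}. The signs produced by Galois conjugation are the source of the Witt invariants of \cite{NRWZ}, and products of Galois conjugates were used to leave the pseudo-unitary world in \cite{Sp}.

We will not discuss whether pivotal structures always exist. Nor do we settle whether every \emph{braided} fusion category is spherical (see \cite{LR} for recent work on the braided case).

\subsection{Preliminaries on pivotal and modular categories}\label{s:prelim}

We refer to \cite{EGNO} for the basic notions. For a fusion category $\C$, let $\Gamma(\C)$ be the finite abelian group of tensor automorphisms of $\id_\C$. Its elements are the $\CC^\times$-valued functions $\chi$ on simple objects such that $\chi(Z)=\chi(X)\chi(Y)$ whenever $Z\subset X\otimes Y$.

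The pivotal structures on $\C$, if there are any, form a $\Gamma(\C)$-torsor, and acting by $\chi$ multiplies $d(X)$ by $\chi(X)$. The function $d$ is multiplicative and is nonzero on simple objects. If $\C$ is pointed, then every character of its group of invertible objects is the dimension function of a pivotal structure.

In a braided fusion category we let $q(x)\in\CC^\times$ denote the self-braiding of an invertible object $x$. A spherical structure determines a twist $\theta$, with $\theta_x=d(x)q(x)$, and a Gauss sum $\tau=\sum_X d(X)^2\theta_X$, the sum being over simple objects. We will use the following facts.
\begin{itemize}
\item[(P1)] If $\Y$ is a non-degenerate braided fusion category, then double braiding identifies the group of invertible objects of $\Y$ with $\Gamma(\Y)$ \cite[Thm.\ 6.3]{GN}.
\item[(P2)] If $\C$ is spherical, then its center $\Zc(\C)$ is modular with the induced spherical structure, and its Gauss sum is $\dim\C$ \cite{Mu}. This is a positive real number \cite[Thm.\ 2.3]{ENO1}.
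\item[(P3)] Two fusion categories are Morita equivalent if and only if their centers are braided equivalent \cite[Thm.\ 3.1]{ENO3}.
\end{itemize}

A metric group is a finite abelian group $T$ with a non-degenerate quadratic form $q:T\to\CC^\times$. We write $m(x,y)=q(x+y)/q(x)q(y)$, and we let $\C(T)$ be the corresponding pointed braided category. Its spherical structures are given by $d=m(j,\cdot)$ with $j\in T$ and $2j=0$. The Gauss sum of such a structure is
\begin{equation}\label{e:gausspt}
\sum_{x\in T}q(x)m(j,x)=q(j)^{-1}\sum_{x\in T}q(x).
\end{equation}

\subsection{\'Etale algebras and their modules}\label{s:etale}

Let $\Y$ be a non-degenerate braided fusion category and $E\in\Y$ a connected \'etale algebra. The $E$-modules form a fusion category $\Y_E$, and the local modules form a non-degenerate braided subcategory $\Y_E^0$. If $\Y$ is modular, we will say that $E$ is a \emph{ribbon algebra} if in addition $\theta_E=\id_E$ and $d(E)\neq0$.
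\begin{itemize}
\item[(E1)] Connected \'etale algebras in $\Y_E^0$ are the same as connected \'etale algebras $E'\supset E$ in $\Y$, and $(\Y_E^0)^0_{E'}\cong\Y^0_{E'}$ \cite[\S3.6]{DMNO}.
\item[(E2)] We have $\Zc(\Y_E)\cong\Y\boxtimes(\Y_E^0)^{\rev}$. The forgetful functor to $\Y_E$ is the free module functor on the first factor and the inclusion on the second \cite[Cor.\ 3.30]{DMNO}.
\item[(E3)] If $E$ is a ribbon algebra, then $\Y_E$ is spherical, and the dimension of a module $X$ is $d(X)/d(E)$. The twist of a local module is the twist of its underlying object \cite[Thms.\ 1.17, 1.18]{KO}.
\item[(E4)] Let $\D$ be a fusion category and $W\in\Zc(\D)$ an \'etale algebra with $\Hom_\D(\un,W)=\CC$. Then the $W$-modules in $\D$ form a fusion category $\D_W$, and $\Zc(\D_W)\cong\Zc(\D)^0_W$ \cite{Sb}, \cite[Thm.\ 3.20]{DMNO}.
\end{itemize}

An invertible object $x$ of order $2$ with $q(x)=1$ gives an \'etale algebra $\un\oplus x$. Its simple local modules come from the simple objects $X$ having trivial double braiding with $x$. If $x\otimes X\not\cong X$, we get one module with underlying object $X\oplus (x\otimes X)$. If $x\otimes X\cong X$, we get two modules, each with underlying object $X$.

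\section{Definitions and main results}\label{s:main}

\subsection{The spherical obstruction of a pivotal category}

Let $\C$ be a pivotal fusion category. For a simple object $X$ set $\delta(X)=d(X)/d(X^*)$. The following is well known, and we include the short proof.

\begin{lem}
The function $\delta$ lies in $\Gamma(\C)$. Its class in $\Gamma(\C)/\Gamma(\C)^2$ does not depend on the pivotal structure. This class is trivial if and only if $\C$ admits a spherical structure.
\end{lem}

\begin{proof}
Let $X,Y$ be simple and let $\pi$ be a projector of $X\otimes Y$ onto a simple summand $Z$. The two traces of $\pi$ are $d(Z)$ and $d(Z^*)$. Close the $X$-strand of $\pi$ on the left and the $Y$-strand on the right. Performing these operations in the two possible orders gives
\[
\frac{d(Z)}{d(X)}\,d(X^*)=\frac{d(Z^*)}{d(Y^*)}\,d(Y).
\]
Hence $\delta(Z)=\delta(X)\delta(Y)$. Rescaling the pivotal structure by $\chi\in\Gamma(\C)$ replaces $\delta$ by $\chi^2\delta$, and the remaining statements follow.
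\end{proof}

\begin{defn}
The \emph{spherical obstruction} of $\C$ is the class $[\delta]\in\Gamma(\C)/\Gamma(\C)^2$.
\end{defn}

\subsection{A central object of dimension $-1$}

For a sign $a\in\{\pm1\}$, let $A=\langle z\rangle\oplus\langle z'\rangle$ be the orthogonal sum of two groups of order $2$ with $q(z)=q(z')=i^a$. In particular $q(z+z')=-1$. We will prove the following in \S\ref{s:B} and \S\ref{s:R}.

\begin{prop}\label{p:R}
There exist a spherical fusion category $\R$, a modular category $\Pp$, a sign $a$ and a braided equivalence
\[
\Zc(\R)\cong\Pp\boxtimes\C(A)
\]
with the following properties:\\
(i) The only invertible object of $\Pp$ is $\un$.\\
(ii) The four elements of $A$ have pairwise non-isomorphic images in $\R$.\\
(iii) The images of $z$ and $z'$ in $\R$ have dimension $-1$.
\end{prop}

We fix these data for the rest of the paper, and we also write $z$ for the image of $z$ in $\R$.

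\begin{cor}\label{c:unique}
The group $\Gamma(\R)$ is trivial. Hence $\R$ has exactly one pivotal structure.
\end{cor}

\begin{proof}
A nontrivial element of $\Gamma(\R)$ is a nontrivial half-braiding on $\un$. It gives a nontrivial invertible object of $\Zc(\R)$ whose image in $\R$ is $\un$. This contradicts (i) and (ii).
\end{proof}

\subsection{Construction of the cyclic extensions}\label{s:CN}

Let $N$ be a positive integer. We first define the doubled, $\Z/2N\Z$-graded category. Let $K=L\oplus\langle\kappa\rangle$ be the orthogonal sum of the metric groups
\[
L=\Z/2N^2\Z,\quad q(n)=\exp\Big(\frac{2\pi i\,a\,n^2}{4N^2}\Big),
\qquad\text{and}\qquad
\langle\kappa\rangle=\Z/2\Z,\quad q(\kappa)=i^{-a}.
\]
The element $(N,\kappa)$ has order $2N$ and satisfies $q(N,\kappa)=1$. Since $|K|=4N^2$, it generates a Lagrangian subgroup $\Lambda$. The quotient $K/\Lambda$ is cyclic of order $2N$, generated by the class $t$ of $(1,0)$, and the class of $\kappa$ is $t^N$.

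Let $\V$ be the category of modules over the \'etale algebra in $\C(K)$ defined by $\Lambda$. It is a pointed fusion category with group of invertible objects $K/\Lambda$, and $\Zc(\V)\cong\C(K)$ by (E2). Set
\[
\D_N=\R\boxtimes\V .
\]
This is a $\Z/2N\Z$-extension of $\R$, and it admits a spherical structure.

The object $w=z\boxtimes\kappa\in\Zc(\D_N)$ has order $2$, and $q(w)=i^ai^{-a}=1$. Its image in $\D_N$ is $z\boxtimes t^N\not\cong\un$. Hence (E4) applies to $W=\un\oplus w$.

\begin{defn}
Let $\C_N=(\D_N)_W$, let $\Phi:\D_N\to\C_N$ be the free module functor, and let $u=\Phi(\un\boxtimes t)$.
\end{defn}

Since $w$ has nonzero degree in $\Z/2N\Z$, tensoring with $w$ fixes no simple object. Hence $\Phi$ takes simple objects to simple objects and is essentially surjective. It is fully faithful on $\R$, and we identify $\R$ with its image. Since $\Phi(w)\cong\un$ and $z\otimes z\cong\un$, we have
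\begin{equation}\label{e:CN}
\C_N=\bigoplus_{x\in\Z/N\Z}\R\otimes u^{x},\qquad u^{\otimes N}\cong z .
\end{equation}

\subsection{Non-existence of spherical structures}

We can now state our first main results.

\begin{thm}\label{t:main}
(i) The fusion category $\C_N$ has exactly $N$ pivotal structures. The map $d\mapsto d(u)$ is a bijection from these onto the set of $N$-th roots of $-1$.\\
(ii) If $N$ is even, then $\C_N$ has no spherical structure.
\end{thm}

The theorem has the following generalization.

\begin{thm}\label{t:realize}
Let $G$ be a finite group and let $\delta_0\in\Hom(G,\CC^\times)$. There is a pivotal fusion category $\C$, faithfully graded by $G$ with trivial component $\R$, such that $\Gamma(\C)=\Hom(G,\CC^\times)$ and the spherical obstruction of $\C$ is $[\delta_0]$.
\end{thm}

\begin{cor}
Let $\Gamma$ be a finite abelian group. Every pivotal fusion category $\C$ with $\Gamma(\C)\cong\Gamma$ admits a spherical structure if and only if $|\Gamma|$ is odd.
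\end{cor}

\begin{proof}
The group $\Gamma/\Gamma^2$ is trivial exactly when $|\Gamma|$ is odd. If $|\Gamma|$ is even, apply Theorem \ref{t:realize} to the dual group of $\Gamma$ and a non-square $\delta_0$.
\end{proof}

\begin{rk}
The invertible $\R$-bimodule category $\M=\R\otimes u$ has the normalized trace for which $X\otimes u$ has dimension $d(X)$. The induced trace on $\M^{\boxtimes N}\cong\R$ gives $u^{\otimes N}\cong z$ dimension $1$, so it is the negative of the spherical trace. This is the sign of \cite[\S2.4]{De}. For even $N$ it cannot be removed by negating the trace on $\M$, and by Corollary \ref{c:unique} there is no other spherical structure on $\R$ to try.
\end{rk}

\section{Proofs of the main results and generalizations}\label{s:proofs}

An Ising category has two spherical structures, and Galois conjugation can turn the positive one into the negative one. Normally one can switch between them by using the nontrivial invertible object. We will obtain an Ising category as the category of local modules in a modular category which has no such object.

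\subsection{The modular category $\B$}\label{s:B}

Let $\I$ be the modular category of level $1$ integrable modules for $\widehat{\mathfrak{so}}_{21}$. It is an Ising category. Its simple objects $\un,\psi,s$ satisfy $\psi\otimes\psi\cong\un$, $\psi\otimes s\cong s$ and $s\otimes s\cong\un\oplus\psi$. We have
\[
d(\psi)=1,\qquad d(s)=\sqrt2,\qquad \theta_\psi=-1,\qquad\theta_s=e^{2\pi i\cdot21/16},
\]
and the double braiding of $\psi$ with $s$ is $-1$.

\begin{lem}\label{l:B}
There is a modular category $\B$ whose only invertible object is $\un$, and a ribbon algebra $F\in\B$ such that $\B_F^0\cong\I$ as modular categories.
\end{lem}

\begin{proof}
Let $\Ss$ be the modular category of level $4$ integrable modules for $\widehat{\mathfrak{sp}}_6$, with its positive dimensions (see \cite[\S3.3]{BK}). Its simple objects are the partitions $\lambda$ with $4\geq\lambda_1\geq\lambda_2\geq\lambda_3\geq0$. Put $l=\lambda+(3,2,1)$. Then
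\begin{equation}\label{e:sp6}
\theta_\lambda=\exp\Big(2\pi i\,\frac{l_1^2+l_2^2+l_3^2-14}{32}\Big),
\qquad
d(\lambda)=\frac{\Delta(l)}{\Delta(3,2,1)},
\end{equation}
where
\[
\Delta(l)=\prod_j\sin\frac{2l_j\pi}{16}\;\prod_{j<k}\sin\frac{(l_j-l_k)\pi}{16}\,\sin\frac{(l_j+l_k)\pi}{16}.
\]
By \cite{Fu}, the only invertible objects of $\Ss$ are $\un$ and $J=(4,4,4)$, and $J\otimes\lambda=(4-\lambda_3,4-\lambda_2,4-\lambda_1)$. From (\ref{e:sp6}) we get $\theta_J=1$ and $\theta_{J\otimes\lambda}=(-1)^{|\lambda|}\theta_\lambda$. Hence $\un\oplus J$ is a ribbon algebra, and the double braiding of $J$ with $\lambda$ is $(-1)^{|\lambda|}$. Define
\[
\B=\Ss^0_{\un\oplus J}.
\]

By the last paragraph of \S\ref{s:etale}, a simple object of $\B$ has dimension $d(\lambda)$ with $J\otimes\lambda\neq\lambda$, or $d(\lambda)/2$ with $J\otimes\lambda=\lambda$. An object of the first kind is invertible only if $\lambda\in\{\un,J\}$, in which case it is the unit. The partitions fixed by $J$ are those with $l=(8-c,4,c)$ for $c=1,2,3$. For these, (\ref{e:sp6}) gives
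\[
d(\lambda)=\frac{8\sin^2(c\pi/8)\cos^3(c\pi/8)}{\sin^2(\pi/16)}\approx 24.27,\quad 37.16,\quad 10.05 .
\]
None of these equals $2$. Hence $\B$ has no nontrivial invertible object.

The adjoint representation $\mathfrak{sp}_6\to\mathfrak{so}_{21}$ has Dynkin index $4$, and both central charges equal $21/2$. So this is a conformal embedding. The vacuum module of $\widehat{\mathfrak{so}}_{21}$ is therefore a ribbon algebra $F\in\Ss$ with $\Ss_F^0\cong\I$ (see \cite[Thm.\ 5.2]{KO}, \cite{HKL}).

All $\mathfrak{sp}_6$-weights of $\mathfrak{so}_{21}$, and hence of $F$, lie in the root lattice. So every summand $\lambda$ of $F$ has $|\lambda|$ even, and $J$ has trivial double braiding with $F$. It follows that the free module $J\otimes F$ is local and invertible, with twist $1$. The only such object of $\I$ is the unit, so $J\otimes F\cong F$ and $J$ occurs in $F$ exactly once. The product $J\otimes J\to F$ lands in $\un$. It is nonzero because the pairing $F\otimes F\to F\to\un$ is non-degenerate. Thus $\un\oplus J$ is a subalgebra of $F$. By (E1) and (E3), $F$ is a ribbon algebra in $\B$ with $\B^0_F\cong\I$.
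\end{proof}

\subsection{Galois conjugation and the category $\R$}\label{s:R}

We now prove Proposition \ref{p:R}. Let $\zeta=e^{2\pi i/16}$, and let $\sigma$ be a field automorphism of $\CC$ with $\sigma(\zeta)=\zeta^3$. Since $\sqrt2=\zeta^2+\zeta^{-2}$, we have $\sigma(\sqrt2)=-\sqrt2$.

Changing scalars by $\sigma$ gives a modular category $\B^\sigma$ and a ribbon algebra $F^\sigma$ whose local modules form $\I^\sigma$. Fusion rules are unchanged, while dimensions and twists are conjugated by $\sigma$. So in $\I^\sigma$ the object $s$ has dimension $-\sqrt2$ and twist $\theta_s^3$. Set
\[
\Pp=\B\boxtimes\B^\sigma .
\]
By Lemma \ref{l:B}, $\Pp$ satisfies (i).

The local modules over the ribbon algebra $F\boxtimes F^\sigma\in\Pp$ form the modular category $\I\boxtimes\I^\sigma$. In this category $\psi\boxtimes\psi$ has dimension $1$ and twist $1$, so $\un\oplus(\psi\boxtimes\psi)$ is a ribbon algebra. By (E1) and (E3) it corresponds to a ribbon algebra $E\in\Pp$. Define
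\[
\R=\Pp_E,\qquad\A=\Pp^0_E=(\I\boxtimes\I^\sigma)^0_{\un\oplus(\psi\boxtimes\psi)} .
\]
By (E3), $\R$ is spherical.

Let us compute $\A$. The simple objects of $\I\boxtimes\I^\sigma$ having trivial double braiding with $\psi\boxtimes\psi$ are the four invertible objects and $s\boxtimes s$. The invertible objects give the unit of $\A$ and an invertible object $f$ with $d(f)=1$ and $\theta_f=-1$. The object $s\boxtimes s$ is fixed by $\psi\boxtimes\psi$, so it gives two simple modules $z,z'$. They have Frobenius--Perron dimension $\sqrt2\cdot\sqrt2/2=1$, so they are invertible. By (E3),
\[
d(z)=d(z')=\frac{\sqrt2\cdot(-\sqrt2)}{2}=-1,
\qquad
\theta_z=\theta_{z'}=\theta_s^4\in\{\pm i\}.
\]

Thus $\A$ is pointed of order $4$, with $q(f)=-1$ and $q(z)=q(z')\in\{\pm i\}$. Since $q(z\otimes z)=q(z)^4=1$, we have $z\otimes z\cong\un$, and likewise for $z'$. Hence $z\otimes z'\cong f$, and $m(z,z')=q(f)/q(z)q(z')=1$. So $\A^{\rev}\cong\C(A)$ for a suitable sign $a$.

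By (E2) we have $\Zc(\R)\cong\Pp\boxtimes\C(A)$, and the forgetful functor on $\C(A)$ is the inclusion $\A\subset\R$. This proves (ii) and (iii). \qed

\subsection{Pivotal structures on $\C_N$}

\begin{lem}\label{l:descend}
Let $\eta\in\CC$ satisfy $\eta^N=-1$. Then $\C_N$ has a pivotal structure with $d(u)=\eta$.
\end{lem}

\begin{proof}
Since $\eta^{2N}=1$, the category $\V$ has a pivotal structure with $d(t)=\eta$. Let $p$ be its product with the spherical structure of $\R$. This is a pivotal structure on $\D_N$, and
\[
d(w)=d(z)\,\eta^N=1 .
\]
Using the canonical isomorphisms $\Phi(X^{**})\cong\Phi(X)^{**}$, we obtain isomorphisms $\Phi(p_X):\Phi(X)\to\Phi(X)^{**}$ compatible with tensor products. Since $\Phi$ is essentially surjective, it suffices to show that they are natural for all morphisms $\Phi(X)\to\Phi(Y)$ in $\C_N$.

Choose an isomorphism $\iota:\Phi(w)\to\un$. We have
\[
\Hom_{\C_N}(\Phi(X),\Phi(Y))=\Hom_{\D_N}(X,Y)\oplus\Hom_{\D_N}(X,Y\otimes w).
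\]
So each such morphism has the form $\Phi(g)+(\id\otimes\iota)\circ\Phi(h)$ with $g:X\to Y$ and $h:X\to Y\otimes w$. Naturality is clear for $\Phi(g)$ and $\Phi(h)$. Since $p$ is monoidal, it only remains to check naturality for $\iota$.

This says that the endomorphism $\iota^{**}\circ\Phi(p_w)\circ\iota^{-1}$ of $\un$ is the identity. That endomorphism is a scalar, equal to its own trace. Traces of morphisms $X\to X^{**}$ are preserved by tensor functors and by isomorphisms, so the scalar is $d(w)=1$.
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Corollary \ref{c:unique}, any pivotal structure on $\C_N$ restricts to the given one on $\R$. By (\ref{e:CN}) it is then determined by $d(u)$, and
\[
d(u)^N=d(z)=-1 .
\]
Lemma \ref{l:descend} shows that every $N$-th root of $-1$ occurs. This proves (i). A spherical structure would have $d(u)=d(u^*)=d(u)^{-1}$, so $d(u)=\pm1$. This is impossible if $N$ is even.
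\end{proof}

\begin{proof}[Proof of Theorem \ref{t:realize}]
Let $N$ be the order of $\delta_0$. Write $\delta_0(g)=e^{2\pi i\,x(g)/N}$ with a homomorphism $x:G\to\Z/N\Z$. Consider the fusion subcategory
\[
\C=\bigoplus_{g\in G}\big(\R\otimes u^{x(g)}\big)\boxtimes g\ \subset\ \C_N\boxtimes\Vect_G .
\]
It is faithfully $G$-graded with trivial component $\R$.

Let $\chi\in\Gamma(\C)$. By Corollary \ref{c:unique}, $\chi$ is trivial on $\R$, and hence it is constant on each component. Thus $\Gamma(\C)=\Hom(G,\CC^\times)$.

Give $\C_N$ the pivotal structure with $d(u)=e^{\pi i/N}$, give $\Vect_G$ its positive spherical structure, and restrict the product structure to $\C$. The component of degree $g$ contains an invertible object on which $\delta$ takes the value $d(u)^{2x(g)}=\delta_0(g)$. Hence $\delta=\delta_0$.
\end{proof}

\section{Gauss sums and Morita equivalence}\label{s:morita}

The center of $\C_N$ is the equivariantization of a braided $\Z/N\Z$-crossed extension of $\Zc(\R)$ (see \cite{GNN}). It is therefore the bigger modular category of \S\ref{s:mot}. In our situation it can be computed directly. We will use it to decide whether $\C_N$ has a spherical Morita model.

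\subsection{The center of $\C_N$}

Let $T=\langle z'\rangle\oplus L$ be the orthogonal sum. Let $\Vect^\omega_{\Z/2\Z}$ be the pointed fusion category of dimension $2$ with nontrivial associator.

\begin{lem}\label{l:center}
There are braided equivalences
\[
\Zc(\C_N)\cong\Pp\boxtimes\C(T),
\qquad
\Zc(\D_N)\cong\Zc(\C_N)\boxtimes\Zc(\Vect^\omega_{\Z/2\Z}).
\]
\end{lem}

\begin{proof}
We have
\[
\Zc(\D_N)\cong\Pp\boxtimes\C(A)\boxtimes\C(K)\cong\Pp\boxtimes\C(T)\boxtimes\C(\langle z\rangle\oplus\langle\kappa\rangle).
\]
The last factor is $\C(\langle z\rangle)\boxtimes\C(\langle z\rangle)^{\rev}$, which is the center of $\Vect^\omega_{\Z/2\Z}$. The object $w$ generates a Lagrangian subgroup of this factor. So passing to local $W$-modules removes it, and the lemma follows from (E4).
\end{proof}

\subsection{The Gauss sums}

\begin{prop}\label{p:gauss}
Let $N$ be even. Then $\Zc(\C_N)$ has exactly four spherical structures. Two of them have Gauss sum $-N\dim\R$, and two have Gauss sum $-i^{-a}N\dim\R$.
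\end{prop}

\begin{proof}
By (P1), $\Pp$ has a unique pivotal structure. Hence the spherical structures on $\Pp\boxtimes\C(T)$ are the products of this one with the spherical structures on $\C(T)$.

We first find $\tau(\Pp)$ by applying (P2) to $\R$. The spherical structure which $\R$ induces on $\C(A)$ has $d(z)=d(z')=-1$. Its Gauss sum is $(1-i^a)^2=-2i^a$. Therefore
\begin{equation}\label{e:tauP}
\tau(\Pp)\cdot(-2i^a)=\dim\R .
\end{equation}

Next, the subgroup $H=2N\Z/2N^2\Z\subset L$ is isotropic of order $N$. The quotient $H^\perp/H$ has order $2$ and is generated by $N$, with $q(N)=i^a$. The sum of $q$ over any coset of $H$ outside $H^\perp$ is zero, so $\sum_{n\in L}q(n)=N(1+i^a)$. Therefore
\begin{equation}\label{e:tauT}
\sum_{x\in T}q(x)=N(1+i^a)^2=2Ni^a .
\end{equation}

By (\ref{e:gausspt}), (\ref{e:tauP}) and (\ref{e:tauT}), the spherical structure attached to $j\in T$ with $2j=0$ has Gauss sum
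\[
-q(j)^{-1}N\dim\R .
\]
The four such elements are $(0,0)$, $(0,N^2)$, $(z',0)$ and $(z',N^2)$. Since $N$ is even, $q(N^2)=i^{aN^2}=1$. So $q(j)$ takes the values $1,1,i^a,i^a$.
\end{proof}

\subsection{The Morita class of $\C_N$}

\begin{thm}\label{t:morita}
Let $N$ be even.\\
(i) No fusion category Morita equivalent to $\C_N$ admits a spherical structure.\\
(ii) The category $\C_N\boxtimes\Vect^\omega_{\Z/2\Z}$ is pivotal and has no spherical structure, but it is Morita equivalent to the spherical category $\D_N$.
\end{thm}

\begin{proof}
Suppose that a spherical fusion category is Morita equivalent to $\C_N$. By (P3) and (P2), $\Zc(\C_N)$ then has a spherical structure whose Gauss sum is a positive real number. This contradicts Proposition \ref{p:gauss}, and (i) follows.

The category in (ii) is a product of pivotal categories, so it is pivotal. A spherical structure on it would restrict to one on $\C_N$, contradicting Theorem \ref{t:main}. The Morita equivalence follows from Lemma \ref{l:center} and (P3).
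\end{proof}

\begin{rk}
By (ii), the existence of a spherical structure is not a Morita invariant, even among pivotal fusion categories. By Proposition \ref{p:gauss}, for even $N$ the category $\Zc(\C_N)$ is modular and Witt trivial, yet its multiplicative central charge differs from $1$ for every choice of spherical structure. For pseudo-unitary categories with their positive structures, the central charge is a Witt invariant \cite[Lem.\ 5.27]{DMNO}. Our example shows that no choice of spherical structures extends this invariance to all modular categories.
\end{rk}

\end{document}
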